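# POLYGONS OF LINES AND SEVERI VARIETIES OF SURFACES IN $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiantini and Ciliberto proved that, on a general surface $S\subset\mathbf P^3$ of degree $d\ge4$, the Severi variety of irreducible $\delta$-nodal curves in $|\mathcal O_S(n)|$ has a regular component whenever $n\ge d$ and $0\le\delta\le\dim|\mathcal O_S(n)|$. We give a short proof, which starts from an explicit polygon of $4n$ lines and deforms it by the implicit function theorem. Only nodal curves occur, and the quartic case is proved along with the others.

## Introduction

Let $S\subset\mathbf P^3$ be a smooth surface of degree $d$ and put $N(d,n)=\dim|\mathcal O_S(n)|$. The irreducible curves of $|\mathcal O_S(n)|$ whose singularities are exactly $\delta$ nodes form the *Severi variety* $V^0_{n,\delta}(S)$. If the nodes of such a curve impose independent conditions on $|\mathcal O_S(n)|$, then $V^0_{n,\delta}(S)$ is smooth of dimension $N(d,n)-\delta$ at that curve (see [S]), and the component through it is called *regular*.

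A regular component can exist only for $\delta\le N(d,n)$. The main theorem of Chiantini and Ciliberto [CC, theorem 3.1] says that this condition is also sufficient when $S$ is general and $n\ge d\ge4$. Their work on the existence problem was later completed by Chen [Ch2].

The proof in [CC] is an induction on $d$. It starts from Chen's theorem on nodal rational curves on K3 surfaces [Ch1], obtained by deforming a curve with a tacnode of high order on a union of two quadrics. The inductive step adds a tangent plane to the surface. It uses Harris' irreducibility theorem [H], the deformation results of [Ch1] and [R], a dimension count on a blow-up of the space of surfaces, and a monodromy theorem for tangent plane sections. For later developments of these degeneration techniques see [CD], [CGL] and [B].

Our proof uses none of these results. It has three steps.

$(i)$ On a union of two quadrics we write down a closed polygon of $4n$ lines, cut out by a surface of degree $n$.

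$(ii)$ We add $d-4$ planes, one at a time, without smoothing the surface. The result carries a curve with $N(d,n)-1$ nodes at smooth points of the surface.

$(iii)$ We smooth the surface once, in a pencil with a base point at a vertex of the polygon. This vertex gives the last node.

Several ideas are borrowed. The two quadrics, the chains of lines on them and the node at a base point come from [Ch1]. Chains of lines also appear in [CK], and describing them by translations on an elliptic curve goes back to Poncelet's theorem (see [GH]). Adding a tangent plane, and obtaining the curve on it from a reducible one with three kinds of surviving nodes, is the strategy of [CC].

What seems to be new is the polygon. It uses all four rulings and closes up with no torsion condition, and this removes the tacnode. Moreover, pairs of its consecutive sides span planes, which cut explicit lines on each added plane. These lines replace the rational curves through points in uniform position used in [CC], and this removes the monodromy and the dimension counts.

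In §1 we prove the elementary local facts that we need. The polygon is built in §2 and the theorem is proved in §3, where we also deduce the case $n<d$.

## 0. Notation

The ground field is $\mathbf C$. A form and the surface it defines are denoted by the same letter, and intersections are taken as schemes. A *nodal curve* is a reduced, possibly reducible, curve with at most nodes as singularities. One has

$$N(4,n)=2n^2+1,\qquad N(e+1,n)=N(e,n)+\binom{n-e+2}{2}\quad(e\le n).$$

A finite set is *$n$-independent* if forms of degree $n$ take arbitrary values on it. This property passes to subsets and is preserved by small displacements of the points.

Let $Q$ be a smooth surface of degree at least $2$. A general tangent plane of $Q$ misses any given finite set, is transversal to any given reduced curve, and is not tangent to any other given smooth surface. Indeed the dual variety $Q^*$ is a surface, and by the biduality theorem $X^{**}=X$ it is not the dual of any other irreducible variety $X$.

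## 1. Keeping and Smoothing Nodes

The material of this section is standard.

**Lemma 1.1.** *Let $f(x,u)$ be holomorphic near $(q,0)\in\mathbf C^2\times\mathbf C^k$, and suppose that the curve $f(\cdot,0)=0$ has a node at $q$.*

*(a) There is a holomorphic function $c(u)$, with $c(0)=0$ and $dc(0)=d_uf(q,0)$, with the following property. For small $u$, the curve $f(\cdot,u)=0$ is smooth near $q$ if $c(u)\neq0$, and has exactly one singular point near $q$, a node, if $c(u)=0$.*

*(b) Suppose that $u=(t,w)$ and*
$$f=\alpha(x,w)\beta(x,w)+t\gamma(x,w),\qquad \alpha(q,0)=\beta(q,0)=0.$$
*Let $q(w)$ be the common zero of $\alpha(\cdot,w)$ and $\beta(\cdot,w)$ near $q$. Then $c=t\bar c$, where $\bar c$ is holomorphic and $\bar c(0,w)=\gamma(q(w),w)$.*

*Proof.* The Hessian at $q$ is nondegenerate. So $f(\cdot,u)$ has a unique critical point $x(u)$ near $q$, which is nondegenerate and depends holomorphically on $u$. Put $c(u)=f(x(u),u)$. Then $dc(u)=d_uf(x(u),u)$, and (a) follows.

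In (b), $\alpha$ and $\beta$ are local coordinates at the node, so $x(0,w)=q(w)$. Hence $c(0,w)=0$ and $\partial_tc(0,w)=\gamma(q(w),w)$. ∎

We write $c_q$ and $\bar c_q$ when the node has to be named. To differentiate $\bar c_q$ we use the following remark.

$(*)$ *Let $\varphi,\gamma$ have simple zeros at a point $q$ of a smooth curve. The value of $\gamma$ at the nearby zero of $\varphi+\epsilon\psi$ is $\epsilon\lambda\psi(q)+O(\epsilon^2)$, where $\lambda=-(d\gamma/d\varphi)(q)\ne0$.*

In a family of complete intersections $C_u$ with $C_0$ nodal, the curves near $C_0$ are smooth away from the nodes of $C_0$. So lemma 1.1 describes all their singularities.

**Lemma 1.2.** *In such a family, let $W$ be a set of nodes of $C_0$ with $C_0\setminus W$ connected. If $u$ is small and $C_u$ is smooth near the nodes outside $W$, then $C_u$ is irreducible.*

*Proof.* Outside small balls around the nodes the family is differentiably trivial. In the ball around a smoothed node, $C_u$ is an annulus joining the two branches. So the smooth locus of $C_u$ is connected. ∎

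**Proposition 1.3.** *Let $C=F\cap G$ be a nodal curve, with $\deg F=d$ and $\deg G=n$. Assume that its nodes are $n$-independent and are smooth points of $F$. Let $W$ be a set of $\delta$ nodes with $C\setminus W$ connected.*

*Then for every $F'$ near $F$ there is $G'$ near $G$ such that $F'\cap G'$ is an irreducible nodal curve with exactly $\delta$ nodes, one near each point of $W$. Moreover, $V^0_{n,\delta}(S)$ has a regular component for $S$ general of degree $d$.*

*Proof.* At each node $q$ apply lemma 1.1 to the restriction of $G'$ to $F'$, with parameters $(F',G')$. The derivative of $c_q$ when $G$ moves in the direction $g$ is $g(q)$. By independence, the map $(F',G')\mapsto(F',(c_q)_q)$ is a submersion at $(F,G)$. So for $F'$ near $F$ we can choose $G'$ with $c_q=0$ exactly for $q\in W$. The curve $F'\cap G'$ is irreducible by lemma 1.2, and its nodes are $n$-independent.

The surfaces carrying an irreducible $\delta$-nodal curve of $|\mathcal O(n)|$ with $n$-independent nodes form a constructible set. It contains a nonempty analytic open set, hence a nonempty Zariski open set. ∎

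## 2. A Polygon on Two Quadrics

Fix $n\geq4$. Let $E$ be an elliptic curve with origin $o$, embedded in $\mathbf P^3$ by $|4o|$. If $a\in E$ and $2a\ne0$, the chords whose endpoints have sum $a$, and those whose endpoints have sum $-a$, are the two rulings of a smooth quadric containing $E$. Indeed these two pencils of degree $2$ embed $E$ in $\mathbf P^1\times\mathbf P^1$, and the Segre map induces the embedding by $|4o|$.

Choose $a,b,\xi\in E$ linearly independent over $\mathbf Z$, and let $Q_1,Q_2$ be the quadrics given by $a,b$. They are distinct, so $Q_1\cap Q_2=E$ by degree. Map the square lattice injectively into $E$ by

$$\phi(i,j)=(-1)^{i+j}(\xi+ia+jb).$$

Then

$$\phi(i,j)+\phi(i\pm1,j)=\mp(-1)^{i+j}a,\qquad \phi(i,j)+\phi(i,j\pm1)=\mp(-1)^{i+j}b.\tag{1}$$

So each horizontal edge of the lattice gives a line on $Q_1$, and each vertical edge a line on $Q_2$. Such a line meets $E$ only at the images of the two endpoints. In particular, different edges give different lines.

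Consider the walk which starts at $(1,0)$ and takes the $4n$ steps

$$(\rightarrow\,\uparrow)^{n-1}\ \leftarrow\,\uparrow\ (\leftarrow\,\downarrow)^{n-1}\ \rightarrow\,\downarrow .$$

It climbs a staircase in the region $i>j$, passes through $(n-1,n-1)$, descends a staircase in the region $i<j$, and returns through $(1,1)$. So it is closed and has $4n$ distinct vertices. Here is the case $n=4$, with the squares of lemma 2.2 numbered.

```
        +---+
        |   |
    +---+   +---+
    |           |
+---+       +---+
|           | 2
+---+   +---+
    |   | 1
    +---+
```

Let $P\subset\mathbf P^3$ be the union of the $4n$ corresponding lines, which we call its *sides*. Its *vertices* are the images of the vertices of the walk. Fix one vertex $v$.

**Lemma 2.1.** *The polygon $P$ is a nodal curve, cut on $Q_1Q_2$ by a surface $G$ of degree $n$. Its nodes are the vertices and a set $Z$ of $N(4,n)-1$ points off $E$. The set $Z\cup\{v\}$ is $n$-independent.*

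*Proof.* Horizontal and vertical steps alternate, so horizontal steps start at points with $i+j$ odd and vertical steps at points with $i+j$ even. By (1), the direction of a step determines the ruling of its line. Hence $P$ has $n$ lines in each of the four rulings.

The part of $P$ on $Q_i$ is therefore cut by a form $G_i$ of degree $n$. Both forms cut on $E$ the reduced divisor of the vertices. After rescaling, $G_1-G_2$ vanishes on $E$, so it equals $B_2Q_2-B_1Q_1$ for some forms $B_i$. Put $G=G_1+B_1Q_1=G_2+B_2Q_2$. The complete intersection $Q_1Q_2\cap G$ is generically reduced, hence reduced, and equals $P$.

Each vertex lies on one side in $Q_1$ and one side in $Q_2$. The other singular points are the $n^2$ crossings on each quadric. So $P$ is nodal and $|Z|=2n^2$.

Every side contains $n$ points of $Z$. Thus a form of degree $n$ vanishing on $Z$ and at one vertex of a side vanishes on the whole side, and so at the next vertex. Going around the polygon, we see that a form of degree $n$ vanishing on $Z\cup\{v\}$ lies in the ideal $(Q_1Q_2,G)$ of $P$. In degree $n$ this ideal has codimension $N(4,n)=|Z\cup\{v\}|$. ∎

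**Lemma 2.2.** *There are planes $H_1,\dots,H_{n-2}$ such that:*

*(a) $H_k$ cuts $Q_1Q_2$ in four lines, exactly two of which are sides of $P$;*

*(b) no three of the surfaces $Q_1,Q_2,H_1,\dots,H_{n-2}$ contain a common curve.*

*Proof.* By (1), the horizontal edges of a unit square give lines in opposite rulings of $Q_1$. They span a tangent plane of $Q_1$, which contains the images of the four corners. So this plane cuts $Q_1Q_2$ in the four lines given by the edges of the square.

Let $H_k$ be the plane of the square $[k+1,k+2]\times[k-1,k]$. The left and top edges of this square belong to the walk, and its lower right corner does not. This proves (a).

Two of these squares have no common edge, so for $k\ne l$ the intersection $H_k\cap H_l$ is a line lying on neither quadric. A line not on $Q_1$ lies in at most two tangent planes of $Q_1$. Finally, $E$ lies in no plane. This proves (b). ∎

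## 3. Construction of the Regular Components

**Theorem 3.1** (Chiantini–Ciliberto). *Let $n\ge d\ge4$ and $0\le\delta\le N(d,n)$. If $S\subset\mathbf P^3$ is a general surface of degree $d$, then $V^0_{n,\delta}(S)$ has a regular component.*

By proposition 1.3, it is enough to find one smooth surface of degree $d$ and, on it, one irreducible nodal curve of $|\mathcal O(n)|$ whose nodes form an $n$-independent set of $N(d,n)$ points. We first build the limit of such a curve on a reducible surface.

**Proposition 3.2.** *For $4\le e\le n$ there are planes $\pi_5,\dots,\pi_e$ and a form $G$ of degree $n$ such that, with $F=Q_1Q_2\pi_5\cdots\pi_e$:*

*$(i)$ no three of the surfaces $Q_1,Q_2,\pi_5,\dots,\pi_e,H_1,\dots,H_{n-2}$ contain a common curve;*

*$(ii)$ $C=F\cap G$ is a nodal curve, $Q_1Q_2\cap G=P$, and the sides of $P$ are the only lines in $C$;*

*$(iii)$ the set $Z$ of nodes of $C$ at smooth points of $F$ has $N(e,n)-1$ elements, and $Z\cup\{v\}$ is $n$-independent.*

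*Proof.* The case $e=4$ is §2. Assume the statement for some $e<n$, and put $m=n-e$ and $K=H_1\cdots H_m$.

*Step 1: a reducible plane curve.* Let $\pi$ be the tangent plane to $Q_1$ at a general point $p$. Any two components of $FK$ meet in a reduced curve: a line, a plane section of a smooth quadric, or $E$. Call these the double curves. By §0, $\pi$ is transversal to them, to $C$ and to $Q_2$. It also misses the points lying on three components, which are finite in number by $(i)$.

So $\pi\cap FK$ is a nodal curve of degree $n$, whose nodes are $p$ and the points of $\pi$ on the double curves. We divide them into four types:

1. the point $p$, where $K\ne0$;
2. the $\binom m2$ points $\pi\cap H_k\cap H_l$, where $F\ne0$;
3. the $2m$ points where $\pi$ meets the sides of $P$ lying in $H_1,\dots,H_m$;
4. the remaining nodes, all of which lie on $F$.

We claim that $G\ne0$ at the nodes of type 4. Since $\pi$ misses any given finite set, a point of $\pi\cap C$ on a double curve lies on a component of $C$ contained in that double curve. As $C$ is reduced, this component is not in the singular locus of $F$. So it lies in some $H_k\cap F$, which is a union of lines. By $(ii)$ it is a side of $P$, and the point has type 3.

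Let $T$ be the set of nodes of types 1, 2 and 3. Then

$$|T|=1+\binom m2+2m=\binom{m+2}2 .$$

Each line $\pi\cap H_k$ contains $m+1$ points of $T\setminus\{p\}$. So the only curve of degree $m$ in $\pi$ through $T\setminus\{p\}$ is $\pi\cap K$, and it misses $p$. Hence *evaluation on $T$ is an isomorphism from the forms of degree $m$ on $\pi$ onto $\mathbf C^T$.*

*Step 2: keeping the nodes in $T$.* Take affine coordinates $x,y,z$ in which $\pi$ is $z=0$ and no node is at infinity. Consider the projective plane curves of degree $n$ with affine equation

$$f=F(x,y,s)\,\bigl(K(x,y,0)+\kappa(x,y)\bigr)+t\,G(x,y,s)=0 .$$

The parameters are $t,s\in\mathbf C$ and a polynomial $\kappa$ of degree at most $m$ with $\kappa(p)=0$. When all three are zero we have the curve of step 1.

Lemma 1.1(b) applies at the nodes of types 3 and 4, with $w=(s,\kappa)$ and $\gamma=G$. At a node $q$ of type 4 we get $\bar c_q(0)=G(q)\ne0$, so $q$ is smoothed whenever $t\ne0$.

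Impose the equations $c_q=0$ for $q$ of types 1 and 2, and $\bar c_q=0$ for $q$ of type 3. They hold at the origin, and their linear parts in $(s,\kappa)$ are

$$\begin{array}{ll}
F_z(p)K(p)\,s & \text{for type 1},\\
F(q)\,\kappa(q) & \text{for type 2},\\
\lambda_q\,\kappa(q)+\mu_q\,s,\quad\lambda_q\ne0, & \text{for type 3}.
\end{array}$$

The first two come from lemma 1.1(a). The third comes from $(*)$, applied on the curve $F\cap\pi$, where both $K$ and $G$ have a simple zero at $q$. Also $F_z(p)\ne0$, because $F$ is smooth at $p$ with tangent plane $\pi$.

By step 1 these linear forms are coordinates on the space of pairs $(s,\kappa)$. The implicit function theorem gives a solution $s(t),\kappa(t)$ vanishing at $t=0$. Fix a small $t\neq0$. The resulting curve $D$ is nodal, and its set of nodes $T'$ is a small displacement of $T$. In particular $T'$ is $m$-independent.

*Step 3: the new surface.* Let $\pi_{e+1}$ be the plane $z=s(t)$, and regard $D$ as a curve in it. Let $K'$ be the form of degree $m$ obtained by homogenizing $K(x,y,0)+\kappa(t)$, and put

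$$F'=F\pi_{e+1},\qquad G'=FK'+tG .$$

Then $F\cap G'=C$ and $\pi_{e+1}\cap G'=D$. Being close to $\pi$, the plane $\pi_{e+1}$ is transversal to the double curves and to $C$. The first fact gives $(i)$.

By the second, $F,\pi_{e+1},G'$ are local coordinates at each point of $C\cap\pi_{e+1}$. Such a point is thus a smooth point of $C$ and of $D$, a node of $F'\cap G'$, and a singular point of $F'$. So $F'\cap G'=C\cup D$ is nodal, $T'$ is disjoint from $F$, and the nodes at smooth points of $F'$ form the set $Z\cup T'$.

A line in $D$ would contain $n-1\ge m+2$ points of $T'$, contrary to $m$-independence. This completes $(ii)$.

The multiples of $F$ of degree $n$ vanish on $Z\cup\{v\}$ and take arbitrary values on $T'$. So $Z\cup T'\cup\{v\}$ is $n$-independent. It has $N(e,n)+\binom{m+2}2=N(e+1,n)$ elements, which gives $(iii)$. ∎

*Proof of theorem 3.1.* Take $F,G,C,Z$ from proposition 3.2 with $e=d$, and put $W=Z\cup\{v\}$.

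The curve $C\setminus W$ is connected. Indeed the sides of $P$ remain joined in a chain by the vertices other than $v$. Any other component of $C$ lies in a plane $\pi_j$ and meets $Q_1$, necessarily at a point of $P$. This point is singular on $F$, so it is not in $Z$. It is not $v$, because both branches of $C$ at $v$ are sides of $P$.

Let $\Phi$ be a general surface of degree $d$ through $v$. It is smooth, it is transversal to $E$ at $v$, and it misses the other nodes of $C$. Choose a space $M$ of forms of degree $n$ which evaluation maps isomorphically onto $\mathbf C^W$. Consider the curves

$$F+t\Phi=G+g=0,\qquad t\in\mathbf C,\quad g\in M .$$

At $q\in Z$, apply lemma 1.1(a) to the restriction of $G+g$ to the surface $F+t\Phi$, which is smooth near $q$. The linear part of $c_q$ in $g$ is $g(q)$.

Any other node $q$ of $C$ lies on two components of $F$. The surface $G$ is smooth there, since a node has embedding dimension $2$. The restriction of $F+t\Phi$ to the surface $G+g$ has the form required in lemma 1.1(b), with $w=g$ and $\gamma=\Phi$. If $q\ne v$, then $\bar c_q(0)=\Phi(q)\ne0$, so $q$ is smoothed whenever $t\ne0$. If $q=v$, then $\bar c_v(0,g)$ is the value of $\Phi$ at the zero of $G+g$ on $E$ near $v$. By $(*)$, its linear part is a nonzero multiple of $g(v)$.

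By the choice of $M$ and the implicit function theorem, the equations

$$c_q=0\quad(q\in Z),\qquad \bar c_v=0$$

have a solution $g(t)$ with $g(0)=0$. For small $t\ne0$ the surface $F+t\Phi$ is smooth, since the pencil has a smooth member. The curve cut on it by $G+g(t)$ is nodal, and its set of nodes is a small displacement of $W$. So there are $N(d,n)$ nodes and they are $n$-independent. The curve is irreducible by lemma 1.2.

Proposition 1.3, applied to any $\delta$ of its nodes, finishes the proof. ∎

The remaining values of $n$ follow by exchanging the roles of the two surfaces. We add this for completeness and claim no novelty for it (compare [Ch2]).

**Corollary 3.3.** *The conclusion of theorem 3.1 also holds for $d\geq 4$, $1\le n<d$ and $0\le\delta\le N(d,n)$.*

*Proof.* Suppose we have a smooth surface $G$ of degree $n$ and a nodal curve $C\in|\mathcal O_G(d)|$ with $d$-independent nodes. Suppose also that some set $Y$ of nodes, with $C\setminus Y$ connected, lies on no curve of $|\mathcal O_G(n)|$.

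Then $Y$ contains an $n$-independent set $W$ of $h^0(\mathcal O_G(n))=N(d,n)$ points. Proposition 1.3, applied on $G$, gives an irreducible nodal curve $G\cap F$, with $\deg F=d$, whose nodes are a small displacement of $W$. Adding to $F$ a general multiple of $G$ makes $F$ smooth at these nodes. Proposition 1.3, applied now on $F$, gives the assertion.

It remains to find $G$, $C$ and $Y$. If $n\ge4$, theorem 3.1 provides an irreducible $C$ whose set of nodes $Y$ is $d$-independent and has $N(n,d)$ elements. Then $C$ is the only curve of $|\mathcal O_G(d)|$ through $Y$, so no curve of $|\mathcal O_G(n)|$ contains $Y$.

If $n\le3$, let $C$ be the union of $d$ general tangent plane sections of $G$, or of $d$ general lines if $n=1$. It is connected and nodal, with rational components, and $\omega_C=\mathcal O_C(n+d-4)$. If $\nu:\tilde C\to C$ is the normalization, the sections of $\mathcal O_C(d)$ vanishing at the nodes form the sheaf $\nu_*\omega_{\tilde C}(4-n)$, which has $H^1=0$. As $C$ is a complete intersection, it follows that the nodes are $d$-independent.

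Let $Y$ consist of the nodes outside a spanning tree of the dual graph. A section of $\omega_C$ vanishing on $Y$ is a section of the dualizing sheaf of a tree of rational curves, so it is zero. Since $n\le n+d-4<d$, no curve of $|\mathcal O_G(n)|$ contains $Y$. ∎

**Remark 3.4.** For $d=4$, the number $N(4,n)$ is the arithmetic genus of the curves in $|\mathcal O_S(n)|$. So we have also reproved the quartic case of the theorem of [Ch1]: a general quartic surface contains an irreducible nodal rational curve in $|\mathcal O_S(n)|$ for every $n\ge1$.
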